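# Tight Treewidth Bounds for Metric Repair

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *metric repair* we are given a graph with positive edge weights, and must change as few weights as possible so that every edge is a shortest path between its endpoints. Etgar, Gilbert, and Tucker-Foltz recently solved the problem for integer weights at most $W$, in time $O(W^4n)$ on series-parallel graphs and $W^{O(r^2)}n$ on graphs of treewidth $r$. They also proved weak NP-hardness at pathwidth six, and asked at which width hardness begins.

We improve all three results. On graphs of treewidth two, we give a strongly polynomial $O(n^2\log n)$ algorithm for arbitrary weights. On graphs of treewidth $r$, for each fixed $W\ge3$, we give an algorithm with running time $\beta^{r^2/2+o(r^2)}n$. Here $\beta=\lceil W/2\rceil$ for increase-only repair, and $\beta=\lfloor W/2\rfloor+1$ for general repair.

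Both algorithms have matching hardness results. Metric repair is weakly NP-hard on planar graphs of treewidth three. Under the Strong Exponential Time Hypothesis, the base $\beta$ cannot be lowered for any $W\geq 3$, in either variant.

## 1 Introduction

Measured distances often violate the triangle inequality, while the algorithms that use them often depend on it. If only a few measurements are wrong, it makes sense to correct those and keep the rest. Gilbert and Jain [GJ17] and Fan, Raichel, and Van Buskirk [FRV18] formalized this task for complete distance matrices. Fan, Gilbert, Raichel, Sonthalia, and Van Buskirk [FGR+20] extended it to weighted graphs. We write MR for the graph problem in which weights may change arbitrarily, and IOMR for the variant in which they may only increase. Both are NP-hard.

Etgar, Gilbert, and Tucker-Foltz [EGT26] studied how the structure of the graph affects these problems. Their main theorem is an algorithm with running time $W^{O(r^2)}n$ for $n$-vertex graphs of treewidth $r$ with weights in $[W]=\{1,\dots,W\}$. It is pseudo-polynomial even for $r=2$, and its exponent is quadratic in the width. This paper asks whether these two costs are necessary.

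> *At which treewidth does the size of the weights start to matter, and what is the optimal running time once it does?*

| Graph class | [EGT26] | This paper | Reference |
|---|---|---|---|
| Treewidth $\le2$, arbitrary weights | open | $O(n^2\log n)$ | Section 3 |
| Treewidth $\le2$, weights in $[W]$ | $O(W^4n)$ | $O(nW\log W)$ | Section 3 |
| Treewidth $\le r$, fixed $W\geq 3$ | $W^{O(r^2)}n$ | $\beta^{r^2/2+o(r^2)}n$, with $\beta$ optimal under SETH | Sections 4, 5 |
| Weak NP-hardness | pathwidth 6 | planar, treewidth 3, pathwidth 4 | Section 6 |

*Table 1: Comparison with earlier bounds. Every result holds for both MR and IOMR.*

### 1.1 Our results

**Algorithms.** Our first theorem removes the dependence on $W$ at treewidth two. This answers the first open question of [EGT26], which was open even for outerplanar graphs.

**Theorem 1.1 (Section 3).** *On graphs of treewidth at most two with arbitrary positive weights, MR and IOMR can be solved in strongly polynomial time, using $O(n^2\log n)$ operations. For weights in $[W]$, $W\ge2$, the same algorithm takes time $O(nW\log W)$.*

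For larger treewidth, define
$$\beta=\begin{cases}\lceil W/2\rceil&\text{for IOMR},\\ \lfloor W/2\rfloor+1&\text{for MR}.\end{cases}$$

**Theorem 1.2 (Section 4).** *Given a tree decomposition of width $r$ with $O(rn)$ nodes, MR and IOMR with weights in $[W]$ can be solved in time $r^{O(1)}W^{r(r+1)/2}n$. For every fixed $W\ge3$, they can be solved in time $\beta^{r^2/2+o(r^2)}n$.*

The constant in the exponent is not specified in [EGT26]. There, a state consists of two symmetric matrices and a join examines all pairs of states, so a direct count gives an exponent of about $2r^2$.

**Hardness.** The second bound of Theorem 1.2 is optimal up to the $o(r^2)$ term under the Strong Exponential Time Hypothesis (SETH). In particular, the two variants have different optimal bases when $W$ is even.

**Theorem 1.3 (Section 5).** *Fix either variant, an integer $W\ge3$, and a real number $1<b<\beta$. Unless SETH fails, the problem with weights in $[W]$ has no algorithm with running time $b^{r^2/2}n^{O(1)}$, even when a path decomposition of width $r$ is given.*

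Theorem 1.1 cannot be extended to any larger treewidth unless P = NP.

**Theorem 1.4 (Section 6).** *MR and IOMR are weakly NP-hard on planar graphs of treewidth at most three and pathwidth at most four.*

### 1.2 Related work

The closest work is [EGT26], whose bounds appear in Table 1. That paper also proves strong NP-hardness on planar graphs and grids. Earlier, Fan et al. [FGR+20] characterized repairs as hitting sets for the cycles that violate the triangle inequality. For complete graphs there is an $O(\log n)$-approximation [CFLM25]. In terms of the number of changes, complete graphs also admit a linear vertex kernel and a single-exponential algorithm [BLL+26], following work on ultrametrics [FGM26]. These results do not address treewidth.

IOMR contains the length-bounded multicut problem. Dvořák and Knop [DK18] solve that problem on graphs of bounded treewidth with few terminals. Their tables are indexed by distance requirements between the vertices of a bag, and our states in Section 4 are close to theirs. For a single terminal pair, Kolman [Kol17] obtains an exponent linear in the treewidth. Corollary 5.4 shows that for many pairs the exponent must be quadratic.

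We borrow several other ideas.

- The gluing lemma is the classical amalgamation of metric spaces.
- The base $\beta$ in our upper bound comes from Mubayi and Terry's count of integer metric spaces [MT19].
- The SETH reduction groups variables as in Lokshtanov, Marx, and Saurabh [LMS18]. Storing information on subsets of a separator appears in work of Cygan, Marx, Pilipczuk, and Pilipczuk [CMPP17].
- Our disjunction gadget adapts the clique gadget for vertex cover [GJ79]. It encodes covering constraints by violated triangles, as in [FRV18, BLL+26].
- Our Partition reduction keeps the plan of [EGT26]: one binary choice per number, and two long edges that check the sums. The gadgets are different.

### 1.3 Technical overview

**Recording final distances.** The algorithms of [EGT26] store two quantities for each pair of boundary vertices: the distance inside the processed subgraph, and a demand on paths outside it. We store only the distance in the final repaired graph. Partial solutions that agree on these distances can always be glued together, so the states of a bag are simply the metrics on that bag.

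**Why treewidth two is polynomial.** With two boundary vertices, the table is a step function of one real variable. A series composition combines every step of one function with every step of the other, so the number of steps might seem to multiply. We show that the total height of the *upward* jumps is subadditive. The proof compares series composition with a simpler operation, in which the new distance is the maximum of the two old ones. It follows that a graph with $m$ edges has a table with $O(m)$ steps.

**Why the base is optimal.** Every assignment of values from $\{h,\dots,2h\}$ to the pairs of a set is a metric. A separator of size $r$ can therefore hold $\binom r2$ independent variables, each with about $W/2$ values. We express clauses over these variables by gadgets of constant size. To reach the exact base we must also use one extreme value that the gadgets cannot always recognize. We handle it with a code in which that value occurs a fixed number of times.

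**Hardness on a ladder.** At treewidth three we use a ladder whose rungs grow too quickly for its rails. At each step one of the two rails must be lengthened, and this choice assigns a number to one side of a partition.

### 1.4 Organization

Section 2 restates metric repair in terms of distances on the whole vertex set. Sections 3 and 4 contain the algorithms, and Sections 5 and 6 contain the hardness results. Section 7 lists open problems.

## 2 Notation and Problem Statement

Graphs are simple and undirected, with $n$ vertices and $m$ edges. The input is a graph $G=(V,E)$ with weights $w:E\to\mathbb R_{>0}$. When the weights are not assumed to lie in $[W]$, we let $W$ be the largest weight. A cycle is *broken* if one of its edges weighs more than all its other edges together. A *repair* is a function $\rho:E\to\mathbb R_{>0}$ under which no cycle is broken.

**Problem 2.1 (MR and IOMR).** Find a repair $\rho$ that differs from $w$ on as few edges as possible. In IOMR, we also require $\rho\ge w$.

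We denote the optimum by $\mathrm{OPT}$. To treat the two variants together, let
$$c_e(x)=\begin{cases}0&x=w(e),\\ \infty&x<w(e)\text{ and the problem is IOMR},\\ 1&\text{otherwise}.\end{cases}$$

A *pseudometric* satisfies the axioms of a metric, except that distinct points may be at distance zero. A *$W$-metric* is a metric whose distances between distinct points lie in $[W]$. The *cost* of a pseudometric $d$ on $V$ is $\sum_{uv\in E}c_{uv}(d(u,v))$, and its cost on a subgraph is the same sum over the edges of that subgraph. We say that $d$ *modifies* $uv$ if $d(u,v)\ne w(uv)$.

**Lemma 2.2 (Completion).** *The least cost of a pseudometric on $V$ is $\mathrm{OPT}$. If the weights lie in $[W]$, it is attained by a $W$-metric.*

*Proof.* Given a repair $\rho$, take its shortest-path distances and truncate them at $\max_e\rho(e)$. This is a metric that agrees with $\rho$ on $E$.

Conversely, let $d$ be a pseudometric of finite cost. Put $\varphi(x)=\max\{x,\min_e w(e)\}$, or, for weights in $[W]$, put $\varphi(x)=\min\{W,\max\{1,\lceil x\rceil\}\}$. In both cases $\varphi$ is positive, nondecreasing and subadditive. Applying it to the distances between distinct points therefore gives a metric, whose restriction to $E$ is a repair. Since $\varphi$ is nondecreasing and fixes every edge weight, $c_e(\varphi(x))\le c_e(x)$ for all $e$ and $x$. ∎

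**Lemma 2.3 (Gluing).** *Let $d_1,d_2$ be pseudometrics on finite sets $U_1,U_2$ that agree on $U_1\cap U_2$. Then some pseudometric on $U_1\cup U_2$ extends both.*

*Proof.* Take the union of the complete graphs on $U_1$ and $U_2$, weighted by $d_1$ and $d_2$. Let $d$ be its shortest-path distance, truncated at a constant larger than all values of $d_1$ and $d_2$.

Consider a path between $u,v\in U_1$. Each excursion outside $U_1$ lies in $U_2$ and has both ends in $U_1\cap U_2$. We may replace it by a single edge without lengthening the path. The resulting path lies in $U_1$, so its length is at least $d_1(u,v)$. Hence $d$ extends $d_1$, and by symmetry it extends $d_2$. ∎

Gluing a triangle along one of its sides gives the following.

**Observation 2.4.** *A pseudometric $d$ extends to a new point $z$ with $d(a,z)=p$ and $d(z,b)=q$ if and only if $|p-q|\le d(a,b)\le p+q$.*

## 3 Series-Parallel Graphs

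### 3.1 Set up

A *series-parallel* graph $H$ with terminals $s,t$ is either the single edge $st$, or a composition of two edge-disjoint series-parallel graphs $H_1,H_2$ of one of the following kinds.

- **Parallel:** both have terminals $s,t$, and they share no other vertex.
- **Series:** their terminals are $s,l$ and $l,t$, and they share only $l$.

Every block of a graph of treewidth at most two, other than an isolated vertex, is series-parallel. Its binary decomposition tree can be found in linear time [Duf65, VTL82]. Each cycle lies in one block, so the blocks can be repaired separately.

Write $m_H=|E(H)|$. The *profile* of $H$ is the function on $[0,\infty)$ given by
$$f_H(x)=\min\{\text{cost of }d\text{ on }H:\ d\text{ is a pseudometric on }V(H),\ d(s,t)=x\}.$$
For a single edge $e$, the profile is $c_e$. For a composition, we abbreviate $f_i=f_{H_i}$ and $m_i=m_{H_i}$.

**Lemma 3.1 (Composition).** *For a parallel composition, $f_H=f_1+f_2$. For a series composition,*
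$$f_H(x)=\min\{f_1(x_1)+f_2(x_2):\ |x_1-x_2|\le x\le x_1+x_2\}.\tag{1}$$

*Proof.* Restricting a pseudometric to $V(H_1)$ and $V(H_2)$ proves "$\ge$" in both cases. For "$\le$" in the parallel case, glue optimal pseudometrics along $\{s,t\}$. In the series case, start with the triangle $d(s,l)=x_1$, $d(l,t)=x_2$, $d(s,t)=x$. Glue to it an optimal pseudometric for $H_1$ along $\{s,l\}$, and then one for $H_2$ along $\{l,t\}$. ∎

We store profiles as finite lists of pairs $(I,k)$, where $I$ is a closed, possibly unbounded interval and $k$ is an integer. A list *represents* the function $x\mapsto\min\{k:(I,k)\text{ is listed},\ x\in I\}$, where $\min\emptyset=\infty$. The profile of an edge $e$ is represented by $(\{w(e)\},0)$ together with $([0,\infty),1)$ for MR, or with $([w(e),\infty),1)$ for IOMR. Define
$$[a_1,b_1]\oplus[a_2,b_2]=[\max\{0,\,a_1-b_2,\,a_2-b_1\},\ b_1+b_2].$$

**Lemma 3.2 (Combining lists).** *Let $(I_1,k_1)$ and $(I_2,k_2)$ range over lists representing $f_1$ and $f_2$. Then $f_H$ is represented by the pairs $(I_1\cap I_2,k_1+k_2)$ for a parallel composition, and by the pairs $(I_1\oplus I_2,k_1+k_2)$ for a series composition.*

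*Proof.* The parallel case is immediate. For the series case, consider the triples $(x_1,x_2,x)$ with $x_i\in I_i$ and $|x_1-x_2|\le x\le x_1+x_2$. They form a convex set, so the possible values of $x$ form an interval. Its least element is the distance between $I_1$ and $I_2$. Its greatest element is $b_1+b_2$, or it is unbounded if this sum is infinite. The interval is therefore $I_1\oplus I_2$, and the claim follows from (1). ∎

By induction, $f_H$ is a step function whose sublevel sets $\{f_H\le k\}$ are closed. Its finite values lie in $\{0,\dots,m_H\}$. It is finite exactly on a ray $[\theta_H,\infty)$. Indeed, this holds for edges and is preserved by sums, and (1) is always finite because we may take $x_1=x_2$ large. From now on we regard $f_H$ as a function on this ray.

### 3.2 Profiles have few pieces

Let $g$ be an integer-valued step function on a ray. Its *pieces* are the finitely many maximal intervals on which it is constant. A piece may be a single point. If the values on the pieces are $g_1,\dots,g_p$ from left to right, define
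$$\operatorname{rise}(g)=\sum_{i<p}(g_{i+1}-g_i)^+,\qquad\text{where }a^+=\max\{a,0\}.$$
Subdividing the pieces does not change this sum, and restricting $g$ to a smaller ray does not increase it. Let $\bar g(x)=\min_{y\le x}g(y)$ be the running minimum of $g$.

**Lemma 3.3 (Properties of the rise).** *For integer-valued step functions $g,g'$ on the same ray:*

1. *Both $g+g'$ and $\min\{g,g'\}$ have rise at most $\operatorname{rise}(g)+\operatorname{rise}(g')$.*
2. *We have $\operatorname{rise}(\bar g)=0$ and $\operatorname{rise}(g-\bar g)=\operatorname{rise}(g)$.*
3. *The rise of $g$ is the sum, over all integers $k$, of the number of bounded connected components of $\{g\le k\}$.*

*Proof.* For part 1, pass to a common subdivision. From one interval to the next, the sum and the minimum each increase by at most $(g_{i+1}-g_i)^++(g'_{i+1}-g'_i)^+$.

For part 2, the function $\bar g$ is nonincreasing and takes a constant value $\bar g_i$ on the $i$th piece of $g$. If $g_{i+1}>g_i$, then $\bar g_{i+1}=\bar g_i$, so $g-\bar g$ jumps by the same amount as $g$. Otherwise
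$$g_{i+1}-\bar g_{i+1}=(g_{i+1}-\bar g_i)^+\le g_i-\bar g_i,$$
so neither function jumps upward.

For part 3, a bounded component of $\{g\le k\}$ ends with piece $i$ exactly when $g_i\le k<g_{i+1}$. This holds for $(g_{i+1}-g_i)^+$ integers $k$. ∎

The next lemma is the main step.

**Lemma 3.4 (Subadditivity).** *For both kinds of composition, $\operatorname{rise}(f_H)\le\operatorname{rise}(f_1)+\operatorname{rise}(f_2)$.*

*Proof.* The parallel case follows from Lemma 3.3(1). For the series case, define, for $y\ge\max\{\theta_{H_1},\theta_{H_2}\}$,
$$g(y)=\min\{f_1(x_1)+f_2(x_2):\ \max\{x_1,x_2\}=y\}.$$
Splitting according to which of $x_1,x_2$ equals $y$ gives
$$g=\min\{f_1+\bar f_2,\ \bar f_1+f_2\}=\bar f_1+\bar f_2+\min\{f_1-\bar f_1,\ f_2-\bar f_2\}.$$
By parts 1 and 2 of Lemma 3.3, $\operatorname{rise}(g)\le\operatorname{rise}(f_1)+\operatorname{rise}(f_2)$.

It remains to show that $\operatorname{rise}(f_H)\le\operatorname{rise}(g)$. For all $x_1,x_2\ge0$, we have
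$$\max\{x_1,x_2\}\in J(x_1,x_2):=[\,|x_1-x_2|,\ x_1+x_2\,].$$
Hence $f_H\le g$ on the domain of $g$.

Fix an integer $k$, a bounded component $C$ of $\{f_H\le k\}$, and a point $x\in C$. Choose $x_1,x_2$ attaining the minimum in (1). Then $f_H\le k$ on the whole interval $J(x_1,x_2)$. This interval contains $x$, so it lies in $C$. In particular, the point $y=\max\{x_1,x_2\}$ lies in $C$, and it satisfies $g(y)\le k$.

Since $\{g\le k\}\subseteq\{f_H\le k\}$, the entire component of $\{g\le k\}$ containing $y$ lies in $C$, and so it is bounded. Different choices of $C$ are disjoint and thus give different components. Summing over $k$ and applying Lemma 3.3(3) completes the proof. ∎

**Corollary 3.5.** *The profile $f_H$ has at most $3m_H+1$ pieces.*

*Proof.* The profile of an edge has rise 1, so $\operatorname{rise}(f_H)\le m_H$ by induction. All values lie between $0$ and $m_H$, so the downward jumps have total height at most $2m_H$. Every jump has height at least 1. ∎

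### 3.3 The algorithm

*Proof of Theorem 1.1.* Truncating a pseudometric at $W$ does not increase its cost. Hence the optimum of a block is the minimum of its profile over $[0,W]$. For the same reason, when $x\le W$, the minimum in (1) is attained with $x_1,x_2\le W$. We therefore need the profiles only on $[0,W]$.

For each node $H$ of the decomposition tree, we store the closures of the pieces of $f_H$ on $[0,W]$, with their values. This list represents the profile on $[0,W]$, because the sublevel sets are closed.

At an internal node, we combine the children's lists by Lemma 3.2 and intersect the resulting intervals with $[0,W]$. We then find the pieces by sweeping over the sorted endpoints with a priority queue keyed by cost. At each endpoint we do the following:

1. Insert the intervals that start there, and read the value at that point.
2. Delete the intervals that end there, and read the value on the following open gap.

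Finally we merge adjacent equal values. If the children's lists have lengths $p_1,p_2$, the node takes $O(p_1p_2\log(2p_1p_2))$ operations.

*Arbitrary weights.* By Corollary 3.5, $p_i=O(m_i)$. Each pair of leaves has one lowest common ancestor, so the sum of $m_1m_2$ over all nodes is at most $\binom m2$. Since $m\le2n$, the total is $O(n^2\log n)$. The only operations on weights are additions, subtractions and comparisons. By induction, every endpoint stored at $H$ is a signed sum of at most $m_H$ input weights, with repetition allowed. The algorithm is therefore strongly polynomial.

*Weights in $[W]$.* All endpoints are now integers, so also $p_i\le2W+1$. It suffices to show that the sum of $\min\{m_1,W\}\min\{m_2,W\}$ over all nodes is $O(mW)$. There are three kinds of nodes.

- At most $m/W$ nodes have $m_1,m_2\ge W$. Each contributes $W^2$.
- Among the nodes with exactly one $m_i<W$, the smaller children have disjoint edge sets. These nodes contribute at most $mW$ in total.
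- At the remaining nodes, $m_1m_2$ counts pairs of leaves in a subtree with fewer than $2W$ leaves. Each leaf belongs to fewer than $2W$ such pairs.

*Extracting a repair.* Choose a minimizer $x$ at the root and descend the tree. At a parallel node, pass $x$ to both children. At a series node, find entries $([a_i,b_i],k_i)$ of the children's lists that attain $f_H(x)$ in Lemma 3.2. Pass down
$$x_1=\min\{b_1,b_2+x\},\qquad x_2=\min\{b_2,b_1+x\}.$$
These values satisfy $x_i\le b_i$ and $|x_1-x_2|\le x$. They are also coordinatewise at least as large as any feasible pair in the two intervals, so they are feasible themselves.

By the gluing in Lemma 3.1, the values that reach the leaves are the edge lengths of an optimal pseudometric. Applying the map $\varphi$ of Lemma 2.2 gives an optimal repair, within the same time bounds. ∎

## 4 Graphs of Bounded Treewidth

### 4.1 Set up

In this section the weights lie in $[W]$. A *tree decomposition* assigns a bag $B_t\subseteq V$ to each node $t$ of a tree. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The *width* is $\max_t|B_t|-1$. In a *path decomposition*, the tree is a path.

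Root the given decomposition, and assign each edge to one node whose bag contains it. Let $E_t$ be the set of edges assigned to $t$.

Let $\mu_W(k)$ be the number of $W$-metrics on $k$ labeled points. It is nondecreasing in $k$, since we can always add a point at distance $W$ from all others. We use the following count.

**Theorem 4.1 (Mubayi and Terry [MT19]).** *For every fixed $W\ge3$,*
$$\mu_W(k)=\left\lceil\frac{W+1}2\right\rceil^{\binom k2+o(k^2)}.$$

The base here equals $\beta$, except for IOMR with even $W$. In that case we need one more fact. Call a $W$-metric on $U\subseteq V$ *reduced* if its pairs at distance $W$ are exactly the edges of weight $W$ inside $U$.

**Lemma 4.2.** *For $W\ge2$, IOMR has an optimal $W$-metric that is reduced. There are at most $\mu_{W-1}(|U|)$ reduced $W$-metrics on $U$.*

*Proof.* Take an optimal $W$-metric. Its cost is finite, so every edge of weight $W$ has distance $W$. Lower every other distance equal to $W$ to $W-1$.

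Consider a triangle inequality on three distinct points. It can be endangered only if one of its two summands was lowered, and then their sum is still at least $(W-1)+1=W$. So the result is a metric. A lowered edge has weight at most $W-1$, so its cost was 1 and is now at most 1.

For the count, a reduced metric $\delta$ is determined by the $(W-1)$-metric $\min\{\delta,W-1\}$. ∎

### 4.2 Transition rule and correctness

The *states* at $t$ are the $W$-metrics on $B_t$. For IOMR with even $W$, we keep only the reduced ones. States at adjacent nodes are *compatible* if they agree on the intersection of the two bags. From the leaves upward, compute
$$A_t(\delta)=\sum_{uv\in E_t}c_{uv}(\delta(u,v))+\sum_{t'\text{ child of }t}\min\{A_{t'}(\delta'):\ \delta'\text{ is compatible with }\delta\}.\tag{2}$$

**Lemma 4.3.** *The smallest entry at the root is $\mathrm{OPT}$.*

*Proof.* By induction on the tree, this entry is the least total cost of a choice of one state per node in which adjacent states are compatible. An optimal $W$-metric, taken reduced when required, restricts to such a choice. So the entry is at most $\mathrm{OPT}$.

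Conversely, take such a choice and process the nodes with parents before children. Each new bag meets the union of the earlier bags only inside its parent's bag. By Lemma 2.3, we can glue the states one at a time. This gives a pseudometric on $V$ of the same total cost, which is at least $\mathrm{OPT}$ by Lemma 2.2. ∎

*Proof of Theorem 1.2.* To evaluate (2), group the states of each child by their restriction to the parent's bag, and store the minimum of each group. Each state of the parent then needs one lookup per child.

For the first bound, enumerate the at most $W^{r(r+1)/2}$ assignments of distances to the pairs in a bag, and test the triangle inequalities. Use arrays for grouping and lookup. This takes $r^{O(1)}W^{r(r+1)/2}$ operations per node and per tree edge.

For fixed $W$, generate the metrics one point at a time. Try all of the at most $W^r$ ways to add a point to each metric already found. To generate the reduced metrics, generate the $(W-1)$-metrics, set the distances of the edges of weight $W$ to $W$, and discard the results that are not metrics. Use sorting and binary search for grouping and lookup. By Theorem 4.1 and Lemma 4.2, the time per node and per tree edge is
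$$r^{O(1)}\,W^r\,\beta^{\binom{r+1}2+o(r^2)}=\beta^{r^2/2+o(r^2)}.$$

Tracing the minima down from the root gives a state at each node, and hence the repaired weight of each edge. ∎

### 4.3 Application to length-bounded multicut

In *length-bounded multicut*, we delete as few edges as possible from an unweighted graph so that each given terminal pair is at distance more than $L\geq 1$. The *augmented graph* $G'$ is the input graph with an edge added between each terminal pair.

**Corollary 4.4.** *Given a width-$r$ tree decomposition of $G'$ with $O(rn)$ nodes, length-bounded multicut can be solved in time $r^{O(1)}(L+1)^{r(r+1)/2}n$. For fixed $L\ge2$, it can be solved in time $\lceil(L+1)/2\rceil^{r^2/2+o(r^2)}n$.*

*Proof.* We use the reduction of [EGT26]. First delete the original edges that join a terminal pair, as every solution must. Give the remaining original edges weight 1 and the added edges weight $L+1$.

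Given a multicut, take the distances after its deletion, truncated at $L+1$. This metric has IOMR cost at most the size of the multicut. Conversely, a metric of finite IOMR cost puts each terminal pair at distance at least $L+1$. The original edges that it modifies therefore form a multicut. Now apply Theorem 1.2. ∎

## 5 A Matching Lower Bound

SETH states that there is no $\gamma<1$ such that, for every $k$, $k$-SAT on $N$ variables can be solved in time $O(2^{\gamma N})$. The Exponential Time Hypothesis (ETH) rules out time $2^{o(N)}$ for 3-SAT [IP01]. In this section we prove Theorem 1.3.

For IOMR with even $W$, replacing $W$ by $W-1$ does not change $\beta$. We may therefore assume that $W$ is odd or that the problem is MR. Set
$$h=\lfloor W/2\rfloor,\qquad D=\{h,\dots,2h\},\qquad \sigma=\begin{cases}h&W\text{ odd},\\2h&W\text{ even}.\end{cases}$$
Then $|D|=\beta$, and every assignment of values from $D$ to the pairs of a set is a $W$-metric. The choice of $\sigma$ ensures that
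$$1\le W-h-1\le v-1\quad\text{and}\quad v+1\le W\qquad\text{for all }v\in D\setminus\{\sigma\}.\tag{3}$$

### 5.1 The construction

**Disjunction gadgets.** Let $X$ be a set of vertices. A *test* is a triple $(a,b,s)$, where $a,b\in X$ are distinct and $s$ is an integer with $W-h-1\le s\le W$. A metric $d$ *passes* the test if $|d(a,b)-s|\le1$.

Given $q\ge1$ tests $(a_i,b_i,s_i)$, their *disjunction gadget* has new vertices $o,y_1,\dots,y_q,z_1,\dots,z_q$. For all $i$ and all $j\ne i$, it has the following edges:

- $oy_i$, $y_iz_i$ and $z_ia_i$, of weight 1;
- $oz_i$, $y_ia_i$ and $y_iy_j$, of weight $W$;
- $z_ib_i$, of weight $s_i$.

The *base cost* of the gadget is $2q-1$.

**Lemma 5.1 (Disjunction).**

1. *Every metric on $X$ and the new vertices costs at least $2q-1$ on the gadget. If it passes none of the tests, it costs at least $2q$.*
2. *Let $\delta$ be a metric on $X$ with distances in $D$ that passes one of the tests. Then $\delta$ has an extension that costs $2q-1$ on the gadget.*

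*Proof.* For part 1, each of the $q$ triangles $y_iz_ia_i$ has weights $1,1,W$. Since $W\geq3$, each contains a modified edge. These triangles are edge-disjoint from each other and from the clique on $\{o,y_1,\dots,y_q\}$.

Suppose exactly $j$ of the edges $oy_i$ are unmodified. The corresponding vertices $y_i$ are at distance at most 2 from each other, so the $\binom j2$ edges between them are modified. The clique thus costs at least $q-j+\binom j2\ge q-1$. This gives the bound $2q-1$.

If every test fails, then each path $a_iz_ib_i$ contains a modified edge, by Observation 2.4. So does each triangle $oy_iz_i$. These $2q$ subgraphs are edge-disjoint, which gives the bound $2q$.

For part 2, suppose $\delta$ passes the first test. Let $Q$ be the weighted graph consisting of:

- the complete graph on $X$, weighted by $\delta$;
- the path $a_1z_1b_1$;
- the pendant paths $b_iz_iy_i$ for $i\ge2$;
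- the isolated edge $oy_1$.

Every edge of $Q$ is a shortest path in $Q$. For the first two items this follows from Observation 2.4, and the other edges are bridges. Hence $d=\min\{W,\operatorname{dist}_Q\}$ is a $W$-metric that extends $\delta$ and modifies no gadget edge in $Q$.

We claim that $d$ also leaves the edges $oz_i$, $y_ia_i$ and $y_iy_j$ unmodified. Those incident to $o$ or $y_1$ join different components of $Q$, so they receive distance $W$. For distinct $i,j\ge2$, we have
$$\operatorname{dist}_Q(y_i,a_i)=1+s_i+\delta(b_i,a_i)\ge1+(W-h-1)+h=W$$
and
$$\operatorname{dist}_Q(y_i,y_j)\ge2+s_i+s_j\ge2(W-h)\ge W.$$
This proves the claim.

The remaining edges are $y_1z_1$, together with $oy_i$ and $z_ia_i$ for $i\ge2$. There are $2q-1$ of them. They have weight 1, so none is decreased. ∎

**Forbidding a pattern.** A *pattern* is a map $\pi:P\to D$, where $P$ is a set of pairs from $X$, that takes the value $\sigma$ at least once. For each $ab\in P$ and each $v\in D\setminus\{\pi(ab),\sigma\}$, form the test
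$$(a,b,v+1)\ \text{ if }v>\pi(ab),\qquad(a,b,v-1)\ \text{ if }v<\pi(ab).$$
These are valid tests by (3). There is at least one, because $\pi$ takes the value $\sigma$ and $|D|\ge2$. Let $F(\pi)$ be their disjunction gadget.

For a $W$-metric $d$, let $\hat d(ab)$ be the element of $D$ nearest to $d(a,b)$. The gadget has two properties.

- **(F1)** If $d(a,b)\in D\setminus\{\pi(ab),\sigma\}$ for some $ab\in P$, then $d$ passes a test of $F(\pi)$.
- **(F2)** If $\hat d$ agrees with $\pi$ on $P$, then $d$ passes no test of $F(\pi)$.

For (F1), take the test for $v=d(a,b)$. For (F2), passing the test for a value $v>\pi(ab)$ forces $d(a,b)\ge v$, and hence $\hat d(ab)\ge v>\pi(ab)$. The case $v<\pi(ab)$ is symmetric.

**The code.** Let $g$ be a large constant, to be chosen later. At least $\beta^{g-1}$ words of $D^g$ contain the letter $\sigma$. So for some $j\in[g]$, the set $\mathcal C$ of words with exactly $j$ occurrences of $\sigma$ has size at least $\beta^{g-1}/g$. We call its elements *codewords*. Put $p=\lfloor\log_2|\mathcal C|\rfloor$. Then
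$$p/g\to\log_2\beta\qquad\text{as }g\to\infty.\tag{4}$$

**The instance.** Take a $k$-CNF formula with $N$ variables and no empty clause. Split the variables into $M=\lceil N/p\rceil$ groups of size at most $p$. For each group, fix a surjection from $\mathcal C$ onto the truth assignments of that group.

Let $X$ be a smallest set with $\binom{|X|}2\ge gM$. Give each group its own ordered list of $g$ pairs from $X$, with no pair used twice. A word in $D^g$ can then be read as an assignment of distances to the pairs of a group. Build a graph as follows, using fresh vertices for every gadget.

1. Make each of the $gM$ chosen pairs an edge of weight $\sigma$.
2. For each group and each set $P$ of $j+1$ of its pairs, add $g$ copies of $F(\pi)$, where $\pi$ is constantly $\sigma$ on $P$. These are the *counting gadgets* of the group.
3. For each clause, consider the at most $k$ groups containing its variables. For each choice of codewords for these groups that falsifies the clause, add $F(\pi)$, where $\pi$ is the pattern formed by those codewords. These are the *clause gadgets*.

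Let $K$ be $M(g-j)$ plus the sum of the base costs of all gadgets.

### 5.2 Completeness

**Lemma 5.2.** *If the formula is satisfiable, then $\mathrm{OPT}\le K$.*

*Proof.* Choose codewords that encode a satisfying assignment. Let $\delta$ be the metric on $X$ that they define, with distance $h$ on unused pairs. It modifies $g-j$ edges in each group. For odd $W$ these changes are increases, since $\sigma=\min D$.

Every counting gadget involves $j+1$ pairs, and one of them has distance different from $\sigma$. So (F1) applies.

Now consider a clause gadget $F(\pi)$. In some group, the chosen codeword differs from the codeword in $\pi$. Both have exactly $j$ occurrences of $\sigma$. If these occur in different positions, then some pair has $\pi=\sigma$ and $\delta\ne\sigma$. If they occur in the same positions, then the two words differ at a pair where neither is $\sigma$. In both cases (F1) applies.

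By Lemma 5.1(2), $\delta$ extends to each gadget at its base cost. Gluing these extensions along $X$ gives a pseudometric of cost $K$. ∎

### 5.3 Soundness

**Lemma 5.3.** *If $\mathrm{OPT}\le K$, then the formula is satisfiable.*

*Proof.* Let $d$ be a $W$-metric of cost at most $K$. Define the *excess* of a gadget to be its cost minus its base cost. By Lemma 5.1(1) and (F2), the excess of $F(\pi)$ is nonnegative, and it is at least 1 if $\hat d$ agrees with $\pi$.

Charge each group for its $g$ edges and for the excess of its counting gadgets. Suppose $\hat d$ takes the value $\sigma$ on exactly $j'$ pairs of the group.

- If $j'>j$, then $\hat d$ agrees with the pattern of at least $g$ counting gadgets. The charge is at least $g>g-j$.
- If $j'\le j$, then at least $g-j'$ edges of the group are modified.

Each group is therefore charged at least $g-j$, with equality only if $\hat d$ is a codeword on that group.

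The budget $K$ now forces $\hat d$ to be a codeword on every group, and forces every clause gadget to have excess zero. Thus $\hat d$ agrees with the pattern of no clause gadget. The assignment encoded by these codewords satisfies every clause. ∎

*Proof of Theorem 1.3.* For fixed $W$, $g$ and $k$, every gadget has constant size, and the construction takes polynomial time. Form one bag for each gadget, consisting of $X$ and the new vertices of that gadget. In any order, these bags form a path decomposition. Its width is $r=|X|+O(1)$, so
$$r^2/2\le gN/p+O(\sqrt N).$$

Suppose an algorithm runs in time $b^{r^2/2}n^{O(1)}$ with $1<b<\beta$. By (4), we can choose $g$, independently of $k$, so that $\gamma=(g/p)\log_2b<1$. By Lemmas 5.2 and 5.3, we can then solve $k$-SAT in time $2^{\gamma N+o(N)}$ for every $k$. This contradicts SETH. ∎

**Corollary 5.4.**

1. *Under SETH, neither MR nor IOMR can be solved in time $W^{(1/2-\varepsilon)r^2}n^{O(1)}$ for any $\varepsilon>0$.*
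2. *Consider length-bounded multicut with $L=2$, given a width-$r$ decomposition of the augmented graph. It cannot be solved in time $(2-\varepsilon)^{r^2/2}n^{O(1)}$ under SETH, or in time $2^{o(r^2)}n^{O(1)}$ under ETH.*

*Proof.* For part 1, fix $W$ so large that $W^{1-2\varepsilon}<W/2$, and apply Theorem 1.3.

For part 2, take $W=3$. Every test then has $s=3$, so the construction uses only the weights 1 and 3. By the proof of Corollary 4.4, the resulting IOMR instance is the augmented graph of an equivalent multicut instance with $L=2$. The SETH bound follows. For the ETH bound, take $k=3$ and note that $r^2=O(N)$. ∎

## 6 Hardness on Graphs of Treewidth Three

*Proof of Theorem 1.4.* We reduce from the following NP-hard problem [GJ79].

**Problem 6.1 (Partition).** Given positive integers $x_1,\dots,x_N$ with $N\ge2$ and even sum $2T$, is there a set $P\subseteq[N]$ with $x(P):=\sum_{i\in P}x_i=T$?

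**Construction.** Let $R_i=3(x_1+\dots+x_i)$, so that $R_0=0$. Create a vertex $o=u_0=v_0$ and vertices $u_i,v_i$ for $i\in[N]$. For each $i\in[N]$, add:

- two *rail edges* $u_{i-1}u_i$ and $v_{i-1}v_i$, of weight $x_i$;
- for each of these rail edges, a *bypass*, which is a two-edge path with the same endpoints and weights $x_i,x_i$;
- a *rung* between $u_i$ and $v_i$, consisting of $N+1$ two-edge paths with weights $1,R_i-1$ and $N+1$ two-edge paths with weights $1,R_i+1$.

Each two-edge path has its own middle vertex. Finally, add two *closing edges* $ou_N$ and $ov_N$, of weight $3T$.

**Planarity and width.** Draw the rails as the two sides of a V with tip $o$. Draw the rungs between the rails, each bypass next to its rail edge, and one closing edge on each outer side. This drawing is planar.

List the bags
$$\{o,u_{i-1},v_{i-1},u_i\},\quad\{o,v_{i-1},u_i,v_i\}\qquad(i=1,\dots,N)$$
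in order. They form a path decomposition of width at most three for the graph without the middle vertices. The two neighbors of each middle vertex lie together in one of these bags.

Attaching a leaf bag of size three for each middle vertex gives a tree decomposition of width at most three. Alternatively, for each middle vertex, insert a copy of the relevant bag next to the original and add the middle vertex to the copy. This gives a path decomposition of width at most four.

We claim that $\mathrm{OPT}\le N$, in either variant, exactly when the Partition instance has a solution.

**Completeness.** Suppose $x(P)=T$. Double the weight of $u_{i-1}u_i$ for $i\in P$, and double the weight of $v_{i-1}v_i$ for $i\notin P$. Using these lengths, lay out the rails on the real line, with $o$ at the origin, the $u_i$ to its left and the $v_i$ to its right. The resulting metric has
$$d(u_i,v_i)=R_i,\qquad d(o,u_N)=d(o,v_N)=3T.$$
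By Observation 2.4, it extends to every middle vertex without modifying any bypass or rung edge. Exactly $N$ edges are modified, and all of them are increased.

**Soundness.** Let $d$ be a pseudometric that modifies at most $N$ edges. Each rung contains an unmodified path of each kind. One gives $d(u_i,v_i)\le R_i$, and the other gives $d(u_i,v_i)\ge R_i$. By the triangle inequality,
$$d(u_{i-1},u_i)+d(v_{i-1},v_i)\ge R_i-R_{i-1}=3x_i.$$
So at least one of the two rail edges of index $i$ is modified. This exhausts the budget. Exactly one rail edge of each index is modified, and no other edge is.

Let $P$ be the set of indices for which $u_{i-1}u_i$ is modified. The bypasses are unmodified, so a modified rail edge of index $i$ has length at most $2x_i$. The closing edges are also unmodified, so
$$3T=d(o,u_N)\le\sum_{i=1}^N d(u_{i-1},u_i)\le2T+x(P).$$
Thus $x(P)\ge T$. The other rail gives $x([N]\setminus P)\ge T$, and hence $x(P)=T$. ∎

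## 7 Conclusion and Open Problems

With unrestricted weights, metric repair is polynomial up to treewidth two and NP-hard from treewidth three. With any fixed weight bound $W\ge3$, its optimal dependence on the treewidth is $\beta^{(1/2+o(1))r^2}$, assuming SETH.

For pathwidth, one case remains. Our results give a polynomial algorithm at pathwidth two and hardness at pathwidth four, but they do not decide pathwidth three.

Our SETH lower bound fixes $W$ and lets $r$ grow. The opposite regime is also of interest. For a fixed $r\ge3$, what is the least exponent $c$ that permits running time $W^cn^{O(1)}$? Theorem 1.2 gives $c\le r(r+1)/2$. Theorem 1.1 shows that at $r=2$ this count of states is far from the truth, and there may be savings at other small widths.
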